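# The sharp distance between stable and Brownian SDEs in high dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mu_\alpha$ and $\mu_2$ be the invariant measures of an SDE on $\mathbb R^d$ driven by rotationally symmetric $\alpha$-stable noise and by Brownian motion. For every Lipschitz drift that is dissipative at large distances we prove
$$\|\mu_\alpha-\mu_2\|_{\rm TV}\asymp\min\{1,(2-\alpha)\sqrt d\log(2d)\},$$
with constants independent of $\alpha$ and $d$. The upper bound also holds for measurable drifts and in Wasserstein distances. We prove a finite-time version whose dependence on small times is sharp.

## 1. Introduction and results

Consider
$$dX_t=b(X_t)\,dt+\sigma\,dL_t,\qquad dY_t=b(Y_t)\,dt+\sigma\,dB_t .$$
Here $\sigma$ is an invertible $d\times d$ matrix, $B$ is a standard Brownian motion, and $L$ is the Lévy process with $\mathbb E e^{i\xi\cdot L_t}=e^{-t|\xi|^\alpha/2}$. Superscripts denote starting points, and $\mu_\alpha,\mu_2$ denote invariant probability measures of $X,Y$.

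We use three distances of the form $\sup_h|\mu(h)-\mu'(h)|$:

- total variation, where $|h|\le1$;
- $W_p$ for $0<p\le 1$, where $|h(x)-h(y)|\le|x-y|^p$;
- $d_{\rm BL}$, where $|h|\le1$ and $\operatorname{Lip}h\le1$.

### Previous results

Deng, Li, Schilling and Xu [DLSX] assume that $b$ has bounded first and second derivatives and that $\langle x-y,b(x)-b(y)\rangle\le K_0-\theta_0|x-y|^2$ with $\theta_0>0$. For $1<\alpha<2$ and $0<p<1$ they obtain
$$\|\mu_\alpha-\mu_2\|_{\rm TV}\le \frac{C\,d\log(1+d)}{\alpha-1}(2-\alpha),\qquad W_p(\mu_\alpha,\mu_2)\le \frac{C\,d^{(p+3)/2}\log(1+d)}{\alpha-1}(2-\alpha).$$
Their total variation bound at time $t$ has the extra factor $1\vee t^{1/2-1/\alpha}\log(1/t)$.

Deng, Schilling and Xu [DSX] had obtained the order $(2-\alpha)d\log(1+d)$ in $W_1$, and suggested that this dependence on $d$ is optimal. Jin and Zhang [JZ] later gave the order $(2-\alpha)d$ in $W_1$, for $C^3$ coefficients and multiplicative noise.

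Liu, Ren and Wu [LRW] treat locally Hölder drifts and $\alpha>12/7$. They obtain the rate $2-\alpha$ for heat kernels and, for invariant measures, in weighted total variation. Their constants depend on $d$ in an unspecified way, and their finite-time total variation bound contains a negative power of $t$.

The lower bounds in these papers concern only the Ornstein–Uhlenbeck process, and establish the order $2-\alpha$ in fixed dimension.

### New results

We assume that $b$ is Borel and that, for some $K,\Lambda\ge0$ and $\theta\in\mathbb R$,
$$\langle x-y,b(x)-b(y)\rangle\le K|x-y|-\theta|x-y|^2,\tag{A1}$$
$$|b(x)-b(y)|\le\Lambda(\sqrt d+|x-y|).\tag{A2}$$
The drifts of [DLSX] satisfy these conditions with $\theta=\theta_0/2$, $\Lambda=\operatorname{Lip}b$ and $K=(\Lambda+\theta)\sqrt{2K_0/\theta_0}$. Adding a bounded measurable function only changes $K$ and $\Lambda$. The drifts of [LRW] satisfy the conditions with some $\theta\le0$.

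For $\alpha>1$ the equations have weak solutions, by Girsanov's theorem and by [CW] with localisation. Our proofs apply to any weak solutions.

Throughout, $c,C>0$ depend **only** on $K,\theta,\Lambda,\|\sigma\|_{\rm op},\|\sigma^{-1}\|_{\rm op}$, and
$$\lambda:=(2-\alpha)\sqrt d\,\log(2d).$$

**Theorem 1 (the exact order, for every drift).** Let $\operatorname{Lip}b\le\Lambda$ and let (A1) hold with $\theta>0$. For all $d\ge1$ and $\alpha\in(0,2)$,
$$c\min\{1,\lambda\}\le d_{\rm BL}(\mu_\alpha,\mu_2)\le\|\mu_\alpha-\mu_2\|_{\rm TV}\le C\min\{1,\lambda\}.$$

**Theorem 2 (measurable drifts, all times).** Assume (A1), (A2) and $\alpha\in(1,2)$. Let $t>0$ if $\theta>0$, and $0<t\le1$ otherwise. Then
$$\|{\rm law}(X^x_t)-{\rm law}(Y^y_t)\|_{\rm TV}\le \frac{Ce^{-ct}}{\sqrt{t\wedge1}}|x-y|+C(2-\alpha)\sqrt d\,\log\frac{2d}{t\wedge1},\tag{1}$$
$$W_1({\rm law}(X^x_t),{\rm law}(Y^y_t))\le Ce^{-ct}|x-y|+\frac{C\lambda}{\alpha-1}.\tag{2}$$
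If $\theta>0$, then for all $p\in(0,1]$,
$$\|\mu_\alpha-\mu_2\|_{\rm TV}\le C\lambda,\qquad W_p(\mu_\alpha,\mu_2)\le \frac{C\lambda}{\alpha-1}.\tag{3}$$

**Theorem 3 (sharpness in time).** For $b(x)=-x$, $\sigma=I$, $\alpha\in(1,2)$ and $0<t\le1/4$,
$$\|{\rm law}(X^x_t)-{\rm law}(Y^x_t)\|_{\rm TV}\ge c\min\{1,(2-\alpha)\sqrt d\log(2d/t)\}.$$

Thus, for families of equations as in Theorem 1 with fixed constants, the two equilibria merge in total variation if and only if $\lambda\to0$. Since $d_{\rm BL}\le2W_p$, we also get $W_p(\mu_\alpha,\mu_2)\asymp\lambda$ for every $p\in(0,1]$ when $\alpha\ge3/2$ and $\lambda\le1$. We do not treat multiplicative noise or weighted total variation.

The upper bound rests on writing the main part of the difference of the generators as a divergence. Integrating by parts against the law of $Y$ then costs $\sqrt d$ instead of $d$. Higher regularity enters only inside a logarithm, so a crude estimate of it suffices.

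## 2. Preliminaries

The substitution $x\mapsto\sigma^{-1}x$ changes all our distances by at most constant factors. So from now on the noise coefficient is $I$, and (A2) holds with a new constant. Condition (A1) now holds for the norm $|z|_\sigma=|\sigma z|$ and its inner product.

Write $P_t,Q_t$ for the transition operators of $X,Y$; when $\alpha=2$ we set $P_t=Q_t$. Let $H_r=e^{r\Delta/2}$, let $G$ be a standard Gaussian vector, and put
$$\beta=\alpha/2,\qquad\eta=1-\beta.$$

Let $\mathcal S$ be the class of smooth functions whose derivatives of every order $\ge1$ are bounded. Gaussian integration by parts gives
$$|\Delta H_ru|\le\sqrt{d/r}\,\|\nabla u\|_\infty\qquad(u\in\mathcal S).\tag{4}$$

**Subordination.** In law, $L_t=B_{S_t}$, where $S$ is an independent subordinator with $\mathbb Ee^{-\xi S_t}=e^{-t(2\xi)^\beta/2}$. Its Lévy measure $\nu$ has tail $k(r)=\nu((r,\infty))=2^{-\eta}r^{\eta-1}/\Gamma(\eta)$. Put $a(R)=\int_0^Rk(r)\,dr$. Since $2^{-\eta}\le\Gamma(1+\eta)\le1$,
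$$k(r)\le\eta r^{\eta-1},\qquad \nu(dr)\le\eta r^{\eta-2}dr,\qquad (R/2)^\eta\le a(R)\le R^\eta.\tag{5}$$

The semigroup of $L$ is $T_t=\mathbb EH_{S_t}$. For $\alpha\in(1,2)$ and $u\in\mathcal S$, its generator is
$$\mathcal L_\alpha u=\int_0^\infty(H_ru-u)\,\nu(dr)=\frac12\int_0^\infty k(r)\Delta H_ru\,dr.\tag{6}$$
Set $\mathcal L_2=\Delta/2$ and $\mathcal A_\alpha=\mathcal L_\alpha+b\cdot\nabla$.

The moment formula [S, (25.5)], continued analytically, reads
$$\mathbb ES_t^z=\big(2(t/2)^{1/\beta}\big)^z\,\frac{\Gamma(1-z/\beta)}{\Gamma(1-z)},\qquad\operatorname{Re}z<\beta.\tag{7}$$
Hence, for $t\le1$,
$$\mathbb E|L_t|\le\frac{C\sqrt d}{\alpha-1}\quad(\alpha>1),\qquad \mathbb ES_t^{-p}\le Ct^{-4p/3}\quad(\alpha\ge\tfrac32,\ 0\le p\le1).\tag{8}$$

**Regular drifts.** Call $b$ *regular* if its components lie in $\mathcal S$. Then the derivatives of $x\mapsto X_t^x$ have deterministic bounds, locally uniformly in $t$. Consequently, for $\alpha>1$ and $h\in\mathcal S$, the function $u_t=P_th$ lies in $\mathcal S$ and solves $\partial_tu=\mathcal A_\alpha u$ classically. These facts are used only qualitatively. For Lipschitz $b$, let $\phi_t$ be the flow of $\dot\phi=b(\phi)$.

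**Lemma 4.** For $\alpha$ and $t$ as in Theorem 2,
$$W_1({\rm law}(X_t^x),{\rm law}(Y_t^x))\le C\sqrt d/(\alpha-1).$$
If $b$ is also Lipschitz, then $\mathbb E|Y^x_t-\phi_t(x)|^2\le Cd$.

*Proof.* Let $U,U'$ be solutions from the same point, driven by noises $N,N'$. Put $Z_t=\int_0^te^{-(t-s)}d(N-N')_s$ and $D=U-U'-Z$. Then $D$ is absolutely continuous and
$$\dot D=[b(U'+D)-b(U')]+[b(U'+D+Z)-b(U'+D)]+Z.$$
By (A1) and (A2), $\frac d{dt}|D|_\sigma\le-\theta|D|_\sigma+C(\sqrt d+|Z|)$ almost everywhere. Therefore
$$|U_t-U'_t|\le|Z_t|+C\int_0^te^{-\theta(t-s)}(\sqrt d+|Z_s|)\,ds.$$
Take $(N,N')=(L,B)$ and then $(B,0)$. The variable $\int_0^te^{-(t-s)}dL_s$ has the law of $L_{t'}$ for some $t'\le1$, and likewise for $B$. The claims follow from (8) and Minkowski's inequality. ∎

## 3. Three estimates

### 3.1 Dimension-free gradient bounds

We combine reflection coupling, as in [E] and [BSW], with a maximum principle for moduli of continuity in the style of [KNV].

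**Lemma 5.** Let $b$ be regular, $\alpha\in[3/2,2]$ and $h\in C_b^\infty$. Then
$$\|\nabla P_th\|_\infty\le C\min\{t^{-1/\alpha}\|h\|_\infty,\ \|\nabla h\|_\infty\}\qquad(0<t\le1).\tag{9}$$
If $\theta>0$, then for every Lipschitz $h$,
$$\operatorname{Lip}(P_th)\le Ce^{-ct}\operatorname{Lip}h\qquad(t\ge0).\tag{10}$$
These constants do not depend on $\Lambda$.

*Proof. Step 1: a modulus.* Let $R=\max\{1,2K/\theta\}$ if $\theta>0$, and $R=1$ otherwise. For a constant $N$ chosen below, put
$$\delta=e^{-N\sqrt R},\qquad\omega(\rho)=\int_0^\rho(e^{-N\sqrt s}+\delta)\,ds.$$
Then $\delta\rho\le\omega(\rho)\le2\rho$, $\omega''<0$, and $|\omega''|$ is decreasing.

For $x\ne y$, let $(x_r,y_r)$ be Brownian motions from $x,y$, coupled by Euclidean reflection and merged when they meet. Their difference stays on the ray through $x-y$. So $\rho_r=|x_r-y_r|_\sigma$ is a one-dimensional Brownian motion started at $\rho=|x-y|_\sigma$ and absorbed at $0$. Its variance parameter is $v=4\rho^2/|x-y|^2\in[c,C]$.

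For $\alpha<2$, Itô's formula and Tonelli's theorem give
$$J(x,y):=\int_0^\infty\big(\mathbb E\omega(\rho_r)-\omega(\rho)\big)\nu(dr)=\frac v2\int_0^\infty k(r)\,\mathbb E[\omega''(\rho_r);\rho_r>0]\,dr.$$
For $r\le\rho^2/v$, Brownian scaling gives $\mathbb P(0<\rho_r\le\rho)\ge c$. Thus $J\le-c\,a(\rho^2/v)|\omega''(\rho)|$, and by (5),
$$J\le-cN\rho^{2\eta-1/2}e^{-N\sqrt\rho}.$$
For $\alpha=2$, put $J=\frac v2\omega''(\rho)$, which satisfies the same bound.

Set $\mathcal G=J+(K-\theta\rho)\omega'(\rho)$. For $\rho\le R$ we have $\omega'(\rho)\le2e^{-N\sqrt\rho}$. We also have $\rho^{2\eta-1/2}\ge R^{-1/2}$, because $\eta\le1/4$. We can therefore fix $N$ so that $\mathcal G\le-\delta$ for $\rho\le R$.

For $\rho>R$ we have $\mathcal G\le2(K+|\theta|)\rho$, and $\mathcal G\le-\theta\delta\rho/2$ if $\theta>0$. Hence there are constants $c_0,C_0>0$ with
$$\mathcal G\le-\delta+C_0\,\omega(\rho)\ \text{ always},\qquad \mathcal G\le-c_0\,\omega(\rho)\ \text{ if }\theta>0.$$

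*Step 2: comparison.* Let $u_t=P_th$. Let $m,n\ge0$ be $C^1$ functions on $[0,T]$ such that $m'+n'\omega(\rho)\ge n\mathcal G$ for all $x\neq y$. We claim that the inequality
$$u_t(x)-u_t(y)\le m(t)+n(t)\,\omega(|x-y|_\sigma)\quad\text{for all }x,y$$
holds on $[0,T]$ if it holds at $t=0$.

Let $V=(1+|x|^2)^{1/2}$ and choose $\kappa$ with $\mathcal A_\alpha V\le(\kappa-1)V$. If the claim fails, then for small $\varepsilon>0$ the function
$$\Phi=u_t(x)-u_t(y)-m(t)-n(t)\omega(|x-y|_\sigma)-\varepsilon e^{\kappa t}(V(x)+V(y))$$
attains a positive maximum. At that point $t>0$ and $x\ne y$. Moreover $\partial_t\Phi\ge0$, $\nabla_x\Phi=\nabla_y\Phi=0$, and
$$\mathbb E\Phi(t,x_r,y_r)-\Phi(t,x,y)\le0\qquad(r>0).$$
Integrate the last inequality against $\nu$; if $\alpha=2$, divide by $r$ and let $r\to0$. Add the identity $b(x)\cdot\nabla_x\Phi+b(y)\cdot\nabla_y\Phi=0$ and use (A1). This gives
$$\mathcal A_\alpha u_t(x)-\mathcal A_\alpha u_t(y)\le n\mathcal G+(\kappa-1)\varepsilon e^{\kappa t}(V(x)+V(y)).$$
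Hence $\partial_t\Phi<0$, a contradiction.

*Step 3: conclusion.* Take $m=0$ and $n=Ce^{C_0t}\|\nabla h\|_\infty$, or $n=Ce^{-c_0t}\|\nabla h\|_\infty$ if $\theta>0$. This proves the bounds in terms of $\|\nabla h\|_\infty$. They extend to Lipschitz $h$ by approximation.

For $|h|\le1$, take $T=1$, $m=2(1-t)$ and $n=2\delta^{-1}e^{C_0t}$. This gives $\|\nabla P_1h\|_\infty\le C$. For $t<1$, apply this bound to the process $s\mapsto t^{-1/\alpha}X_{ts}$. Its drift $t^{1-1/\alpha}b(t^{1/\alpha}\cdot)$ satisfies (A1) with constants $K$ and $-|\theta|$. This proves (9). ∎

### 3.2 A crude bound on higher regularity

**Lemma 6.** Let $b$ be regular, $\alpha\in[3/2,2)$, $h\in\mathcal S$ and $u_s=P_sh$. Put $N_s=\sup_{s/2\le v\le s}\|\nabla u_v\|_\infty$. For all $r,s>0$,
$$\|(H_r-I)\nabla u_s\|_\infty\le CN_s\,d\,(s\wedge1)^{-5/6}\,r^{1/8}.$$

*Proof.* Suppose first that $|g(z)|\le\sqrt d+|z|$. Differentiating the Gaussian kernel gives
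$$\nabla H_qg(0)=q^{-1/2}\,\mathbb E[G\,g(\sqrt qG)],$$
$$\partial_q\nabla H_qg(0)=\tfrac12q^{-3/2}\,\mathbb E[G(|G|^2-d-2)g(\sqrt qG)].$$
We have $\|g(\sqrt qG)\|_{L^2}\le\sqrt d(1+\sqrt q)$ and $\mathbb E[G_1^2(|G|^2-d-2)^2]=2(d+2)$. Testing against unit vectors and using Cauchy–Schwarz, we get
$$|(H_r-I)\nabla H_qg(0)|\le Cd(1+q^{-1/2})\min\{1,r/q\}\le Cd\,r^{1/8}(q^{-1/8}+q^{-5/8}).$$
Averaging over $q=S_v$ and using (8) gives
$$|(H_r-I)\nabla T_vg(0)|\le Cd\,r^{1/8}v^{-5/6}\qquad(0<v\le1).\tag{11}$$

Now fix $y$, and write $\phi_v=\phi_v(y)$ and $\tau=(s\wedge1)/2$. Itô's formula for $u_{s-v}(\phi_v+z+L_v)$ yields
$$u_s(y+z)=u_{s-\tau}(\phi_\tau)+T_\tau g_*(z)+\int_0^\tau T_vg_v(z)\,dv,$$
where
$$g_*(z)=u_{s-\tau}(\phi_\tau+z)-u_{s-\tau}(\phi_\tau),\qquad g_v(z)=\big(b(\phi_v+z)-b(\phi_v)\big)\cdot\nabla u_{s-v}(\phi_v+z).$$
By (A2), $|g_*|$ and $|g_v|$ are at most $CN_s(\sqrt d+|z|)$. Apply $(H_r-I)\nabla$ at $z=0$ and use (11). ∎

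### 3.3 Integration by parts at cost $\sqrt d$

The next lemma uses Föllmer's approach to time reversal through entropy [F]. It requires no regularity of the drift.

**Lemma 7.** Let $U_v=U_0+\int_0^v\gamma_s\,ds+B_v$ on $[0,\delta]$, where $\gamma$ is progressively measurable and $\mathbb E|\gamma_s|^2\le m^2$. Let $0<\tau\le\delta$ and $I=[\delta-\tau,\delta]$. Let $F:I\times\mathbb R^d\to\mathbb R^d$ be $C^1$, with $F$ and $\nabla_xF$ bounded, and suppose $\mathbb E|F_v(U_v)|^2\le N^2$ on $I$. Then
$$\Big|\mathbb E\int_I\operatorname{div}F_v(U_v)\,dv\Big|\le N\big(3m\sqrt{\tau\delta}+2\tau\sqrt{d/\delta}\big).$$

*Proof.* Let $\mathbf P$ and $\mathbf W$ be the laws of $U$ and $U_0+B$ on path space, with canonical process $w$. The standard Girsanov bound on relative entropy ([L, Proposition 1], applied conditionally on $U_0$) states that
$$\operatorname{Ent}(\mathbf P|\mathbf W)\le\tfrac12\mathbb E\int_0^\delta|\gamma_s|^2ds\le\tfrac12m^2\delta.$$
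In particular $\mathbf P\ll\mathbf W$, so Itô integrals defined under $\mathbf W$ are also Itô integrals under $\mathbf P$. Define
$$\Xi=\int_IF_v(w_v)\cdot dw_v+\int_I\Big(\operatorname{div}F_v(w_v)-F_v(w_v)\cdot\frac{w_v-w_0}v\Big)dv.$$

Under $\mathbf W$, given its endpoints, $\hat w_s=w_{\delta-s}$ is a Brownian bridge. Hence
$$\hat B_s=\hat w_s-\hat w_0+\int_0^s\frac{\hat w_q-w_0}{\delta-q}\,dq$$
is a Brownian motion in the filtration generated by $w_0$ and $\hat w$.

Right-endpoint Riemann sums for $\int_IF\cdot dw$ converge to the Itô integral plus the covariation $\int_I\operatorname{div}F\,dv$. Therefore
$$\Xi=-\int_0^\tau F_{\delta-s}(\hat w_s)\cdot d\hat B_s.$$
It follows that $\mathbf E_{\mathbf W}\exp(\kappa\Xi-\frac{\kappa^2}2\int_I|F|^2dv)=1$ for every real $\kappa$.

The inequality $\mathbf E_{\mathbf P}Z\le\operatorname{Ent}(\mathbf P|\mathbf W)+\log\mathbf E_{\mathbf W}e^Z$ now gives
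$$\kappa\,\mathbf E_{\mathbf P}\Xi\le\tfrac12m^2\delta+\tfrac12\kappa^2N^2\tau.$$
Optimising in $\kappa$, we get $|\mathbf E_{\mathbf P}\Xi|\le mN\sqrt{\tau\delta}$.

It remains to bound the other two terms of $\Xi$. The first has expectation at most $mN\tau$ in absolute value. For the last, use $\|(U_v-U_0)/v\|_{L^2}\le m+\sqrt{d/v}$ and $\int_Iv^{-1/2}dv\le2\tau/\sqrt\delta$. Adding the three bounds proves the lemma. ∎

## 4. Proof of Theorem 2

**Proposition 8.** Let $b$ be regular, $\alpha\in[3/2,2)$, $0<t\le1$ and $h\in C_b^\infty$. Then
$$\|P_th-Q_th\|_\infty\le C\eta\sqrt{dt}\,\log(2d/t)\,A,\qquad A:=\min\{t^{-1/\alpha}\|h\|_\infty,\|\nabla h\|_\infty\}.$$

*Proof.* Let $u_s=P_sh$. By (9), $N_s\le CA(t/s)^{2/3}$ for $s\le t$. Itô's formula for $u_{t-v}(Y^x_v)$ gives
$$P_th(x)-Q_th(x)=\mathbb E\int_0^t(\mathcal L_\alpha-\mathcal L_2)u_{t-v}(Y_v^x)\,dv.\tag{12}$$
By (6), $(\mathcal L_\alpha-\mathcal L_2)u_s=\frac12\operatorname{div}F_s+R_s$, where
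$$F_s=(a(1)-1)\nabla u_s+\int_0^1k(r)(H_r-I)\nabla u_s\,dr,\qquad R_s=\frac12\int_1^\infty k(r)\Delta H_ru_s\,dr.$$

By (4) and (5), $|R_s|\le2\eta\sqrt d\,N_s$. So $R$ contributes at most $C\eta\sqrt d\,tA$ to (12).

By (5) and Lemma 6,
$$\|F_s\|_\infty\le C\eta N_s\Big(1+\int_0^1\min\Big\{1,\frac ds\,r^{1/8}\Big\}\frac{dr}r\Big)\le C\eta N_s\log\frac{2d}s.\tag{13}$$

The process $U_v=Y_v^x-\phi_v(x)$ has drift $b(Y^x_v)-b(\phi_v(x))$. By (A2) and Lemma 4, the $L^2$ norm of this drift is at most $m=C\sqrt d$.

For $j\ge0$, let $I_j=[t-2^{-j}t,\ t-2^{-j-1}t]$. This interval has length $\tau=2^{-j-1}t$. Consider the window of length $\delta=2^{-j/2-1}t$ with the same right endpoint; it contains $I_j$ and lies in $[0,t]$. Apply Lemma 7 on this window to $U$ and the field $F_{t-v}(\phi_v(x)+\cdot)$. With (13), this gives
$$\Big|\mathbb E\int_{I_j}\operatorname{div}F_{t-v}(Y^x_v)\,dv\Big|\le C\eta A\,2^{2j/3}\big(j+\log(2d/t)\big)\cdot2^{-3j/4}\sqrt{dt}.$$
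Since $2/3<3/4$, summing over $j$ proves the proposition. ∎

**Regular drifts, $\alpha\ge3/2$.** Lemma 5 with $\alpha=2$ gives the terms in (1) and (2) that involve $|x-y|$. So we may take $x=y$.

Let $t\le1$. Then (2) follows from Proposition 8 and $\sqrt t\log(2d/t)\le C\log(2d)$. If $\eta\log(1/t)\le1$, then $t^{1/2-1/\alpha}=t^{-\eta/\alpha}\le e$, and Proposition 8 gives (1). Otherwise (1) holds because total variation is at most $2$.

For $t>1$, write $t=n\tau$ with $n\in\mathbb N$ and $\tau\in[1/2,1]$. Then
$$P_th-Q_th=\sum_{j=0}^{n-1}Q_{(n-1-j)\tau}(P_\tau-Q_\tau)P_{j\tau}h.$$
By Lemma 5 and Proposition 8, the $j$th term is at most $C\lambda e^{-cj}\min\{\|h\|_\infty,\|\nabla h\|_\infty\}$. Summing gives (1) and (2).

**Measurable drifts.** Let $\alpha\in[3/2,2]$, and let $X$ be any weak solution started at $x$. We first show that $X_s$ has a density for $s>0$, by the one-step approximation used in [DF]. In this paragraph $C'$ may depend on $d,b,x,s$.

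Linear growth gives $\sup_{v\le s}\mathbb E|b(X_v)|\le C'$. Let $|g|\le1$, let $r$ be small, and put $\tau=r^{2/3}$. Compare $X_s$ with $X_{s-\tau}+L_s-L_{s-\tau}$. Using (8), we find
$$|\mathbb E\Delta H_rg(X_s)|\le C'\tau\|\nabla\Delta H_rg\|_\infty+\|\Delta T_\tau H_rg\|_\infty\le C'(\tau r^{-3/2}+\tau^{-4/3})\le C'r^{-8/9}.$$
This is integrable at $r=0$. So the absolutely continuous measures ${\rm law}(X_s)H_r$ are Cauchy in total variation as $r\to0$. Their limit ${\rm law}(X_s)$ is therefore absolutely continuous.

Let $b_n$ be standard mollifications of $b$. They are regular and satisfy (A1) and (A2) with the same constants. Moreover $b_n-b$ is uniformly bounded and tends to $0$ almost everywhere. If $P^n$ is the semigroup with drift $b_n$, Itô's formula gives, for $h\in C_b^\infty$,
$$\mathbb Eh(X_t)-P^n_th(x)=\mathbb E\int_0^t\big((b-b_n)\cdot\nabla P^n_{t-s}h\big)(X_s)\,ds.\tag{14}$$
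The right side tends to $0$, by Lemma 5 and dominated convergence. Test functions in $C_b^\infty$ suffice to compute both total variation and $W_1$. Hence (1), (2) and (10) pass to the limit. So does the semigroup property, because the functions $P_t^nh$ are uniformly Lipschitz.

**The range $1<\alpha<3/2$.** Here (1) is trivial. Inequality (2) follows from Lemma 4 and from (10) for $Q_t$.

**Invariant measures.** Let $\theta>0$. For $\alpha\in[3/2,2]$, (10) and the contraction principle show that ${\rm law}(X_t^x)$ converges in $W_1$, for every $x$, to an invariant measure that does not depend on $x$. This measure is therefore the only invariant one, and it has a finite first moment.

In particular $Q_th\to\mu_2(h)$ pointwise for $h\in C_b^\infty$. So, for every $\alpha\in(1,2)$,
$$\mu_\alpha(h)-\mu_2(h)=\lim_{t\to\infty}\mu_\alpha(P_th-Q_th).$$
This proves (3) for total variation and for $W_1$.

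If $|h(x)-h(y)|\le|x-y|^p$, then $h_1(x)=\inf_y\{h(y)+|x-y|\}$ is $1$-Lipschitz and $0\le h-h_1\le1$. Thus $W_p\le W_1+\|\cdot\|_{\rm TV}$, which completes the proof. ∎

## 5. Proof of Theorem 1

The upper bound follows from (3) for $\alpha>1$, and is trivial for $\alpha\le1$. We prove the lower bound, writing $\mu=\mu_2$.

Now $\|b-b_n\|_\infty\to0$. By (10) and (14), for $\alpha\in[3/2,2]$ the invariant measures for $b_n$ converge in $W_1$ to those for $b$.

By (A1), $b$ points inward on large $|\cdot|_\sigma$-spheres, so it has a zero by Brouwer's theorem. After a translation, $b(0)=0$ and $|b(x)|\le C|x|$.

We need four facts about $\mu$. For Lipschitz $g$ and $F\in C_b^1(\mathbb R^d;\mathbb R^d)$,
$$\mu(|x|^2)\le Cd,\qquad \operatorname{Var}_\mu g\le C(\operatorname{Lip}g)^2,\tag{15}$$
$$|\mu(\operatorname{div}F)|\le C\sqrt d\,\|F\|_{L^2(\mu)},\qquad|\mu(H_rg-g)|\le Cr\sqrt d\operatorname{Lip}g.\tag{16}$$

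- The first follows from Lemma 4 with $x=0$ and $t\to\infty$.
- For the second, take $b$ regular and $g\in C_b^\infty$. Then $\operatorname{Var}g(Y_t^0)=\mathbb E\int_0^t|\nabla Q_{t-s}g(Y_s^0)|^2ds$. Apply (10), let $t\to\infty$, and approximate.
- The third is Lemma 7 for the stationary process, with $\tau=\delta=1$. It is a form of the Fisher information bound of [BR].
- The fourth follows from the third, since $H_rg-g=\frac12\int_0^r\operatorname{div}(\nabla H_qg)\,dq$.

We distinguish three cases. The threshold $d_0$ is a large constant, depending on the same parameters as $C$.

### Case A: $d\ge d_0$ and $\eta\le d^{-1/10}$

Here $\eta\le1/4$, so by approximation we may assume that $b$ is regular, again with $b(0)=0$. For a constant $A\ge1$ to be chosen, put
$$r_0=\frac{1+\lambda}{\sqrt d}\in[d^{-1/2},d^{-1/20}],\qquad M=A(1+\lambda)=Ar_0\sqrt d.$$

**The test function.** Let $f(x)=(d+|x|^2)^{1/2}$ and $h=-\mathcal A_\alpha f$. Both lie in $\mathcal S$. We have
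$$|\nabla f|\le1,\qquad\|\nabla^2f\|_{\rm op}\le\frac1f,\qquad\Delta f=\frac{d-1}f+\frac d{f^3},\qquad|\nabla\Delta f|\le4.$$
Hence $|\nabla(b\cdot\nabla f)|\le C$ and $|\nabla\mathcal L_\alpha f|\le2\int(r\wedge1)\,\nu(dr)=2a(1)\le2$. So $\operatorname{Lip}h\le C$. Since $\mu_\alpha(h)=0$, (3) and (15) give
$$\mu(|h|)+\mu_\alpha(|h|)\le C(1+\lambda).\tag{17}$$

Fix $\chi\in C_b^\infty(\mathbb R)$ with $\chi(z)=z$ on $[-1,1]$, $0\le\chi'\le1$ and $|\chi|\le2$. Put
$$g=M\chi(h/M),\qquad w=h-g.$$
Then $g,w\in\mathcal S$, $|g|\le2M$, $|\nabla g|\le C$, and $|\nabla w|\le C\mathbf 1_{\{|h|>M\}}$.

**A decomposition.** For $u\in\mathcal S$, split (6) at $r_0$ to write $\mu((\mathcal L_\alpha-\mathcal L_2)u)=D_1(u)+D_2(u)$, where
$$D_1(u)=\frac12\int_0^{r_0}k(r)\mu(\Delta H_ru)\,dr-\frac12\mu(\Delta u),\qquad D_2(u)=\int_{r_0}^\infty\mu(H_ru-H_{r_0}u)\,\nu(dr).$$
By (16),
$$|D_1(u)|\le C\sqrt d\Big((1-a(r_0))\|\nabla u\|_{L^2(\mu)}+\int_0^{r_0}k(r)\|(H_r-I)\nabla u\|_{L^2(\mu)}\,dr\Big).\tag{18}$$

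Since $\mu(\mathcal A_2u)=0$ for $u\in\mathcal S$, we have $\frac d{ds}\mu(P_sg)=(D_1+D_2)(P_sg)$. Also $\int_0^TP_sh\,ds=f-P_Tf$, and $D_1(P_Tf)\to0$ as $T\to\infty$ by (10) and (18). Therefore
$$\mu_\alpha(g)-\mu(g)=D_1(f)-\int_0^\infty D_1(P_sw)\,ds+\int_0^\infty D_2(P_sg)\,ds.\tag{19}$$
The estimates below show that both integrals converge absolutely. Their constants do not depend on $A$.

**The main term.** The function $f^{-p}$ is superharmonic for $0<p\le d-2$. So for $d\ge5$, $\Delta f$ is superharmonic and $H_r\Delta f\le\Delta f$.

Jensen's inequality and (15) give $\mu(\Delta f)\ge(d-1)/\mu(f)\ge c\sqrt d$. By (5), $1-a(r_0)\ge1-d^{-\eta/20}\ge c\eta\log d$, because $\eta\log d$ is bounded. Thus
$$D_1(f)\le-\tfrac12(1-a(r_0))\,\mu(\Delta f)\le-c_1\lambda.\tag{20}$$

**The large jumps.** For $r\ge r_0$, (10) and (16) give
$$|\mu(H_rP_sg-H_{r_0}P_sg)|\le\min\{4M,\ Ce^{-cs}r\sqrt d\}\le Ce^{-cs/2}(Mr\sqrt d)^{1/2}.$$
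By (5), $\int_{r_0}^\infty r^{1/2}\nu(dr)\le4\eta r_0^{-1/2}$. Since $M=Ar_0\sqrt d$, it follows that
$$\int_0^\infty|D_2(P_sg)|\,ds\le C\eta\sqrt{Ad}.\tag{21}$$

**The truncation error.** Define $\delta_s\ge0$ by
$$\delta_s^2=\sup_{0\le r\le r_0}\mu\big(H_r|\nabla P_sw|^2\big).$$
By (10), $\delta_s\le Ce^{-cs}$.

Since $b$ is Lipschitz, the Jacobian of $x\mapsto X_s^x$ has norm at most $e^{Cs}$. Hence
$$|\nabla P_sw|^2\le e^{2Cs}P_s|\nabla w|^2\le Ce^{2Cs}M^{-1}P_s|h|.$$
The function $P_s|h|$ is $C$-Lipschitz by (10). So (16), (3) and (17) give, for $r\le r_0$,
$$\mu(H_rP_s|h|)\le\mu_\alpha(P_s|h|)+Cr_0\sqrt d+C\lambda\le C(1+\lambda).$$
Consequently
$$\int_0^\infty\delta_s\,ds\le\varepsilon(A):=C\int_0^\infty\min\{e^{-cs},e^{Cs}A^{-1/2}\}\,ds,$$
and $\varepsilon(A)\to0$ as $A\to\infty$.

Now apply (18) to $u=P_sw$. By (5), $1-a(r_0)\le\eta\log(2d)$. For $r\ge d^{-8}$, use $\|(H_r-I)\nabla u\|_{L^2(\mu)}\le2\delta_s$. For $r<d^{-8}$, use Lemma 6 and (10). We obtain
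$$|D_1(P_sw)|\le C\lambda\delta_s+C\eta\sqrt d\,e^{-cs}(s\wedge1)^{-5/6}.\tag{22}$$

**Conclusion.** Combining (19)–(22),
$$\mu(g)-\mu_\alpha(g)\ge\lambda\Big(c_1-C\varepsilon(A)-\frac{C\sqrt A}{\log(2d)}\Big).$$
Choose first $A$ and then $d_0$ so that the bracket is at least $c_1/2$. Since $|g|\le2M$ and $\operatorname{Lip}g\le C$, we get $d_{\rm BL}(\mu_\alpha,\mu)\ge c\lambda/(1+\lambda)$.

### Case B: $d\ge d_0$ and $\eta>d^{-1/10}$

We show that $d_{\rm BL}(\mu_\alpha,\mu)\ge c$. Put $\tau=d^{-1/4}$. We first claim that
$$\mathbb P(S_\tau\le\tau^{1+\eta})\ge1/16.\tag{23}$$
Choose $\xi$ with $\frac\tau2(2\xi)^\beta=1/\eta$. Then $\xi\ge1/\tau$. The Paley–Zygmund inequality and $2-2^\beta\le2\eta\log2$ give
$$\mathbb P\big(e^{-\xi S_\tau}\ge\tfrac12e^{-1/\eta}\big)\ge\tfrac14e^{-(2-2^\beta)/\eta}\ge\tfrac1{16}.$$
On this event, $S_\tau\le\tau(2\xi)^{-\eta}(1+\eta\log2)\le\tau\xi^{-\eta}\le\tau^{1+\eta}$. This proves (23).

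Let $U_0\sim\mu$ be independent of $B$, and put $\zeta=\phi_\tau(U_0)$. Then $\mathbb E|\zeta|^2\le Cd$. Let $\ell$ be a deterministic nondecreasing càdlàg function with $\ell_0=0$ and $\ell_\tau\le\tau$. Let $U^\ell$ solve the equation from $U_0$ with noise $B_{\ell_s}$. By Gronwall's inequality,
$$U^\ell_\tau=\zeta+B_{\ell_\tau}+R,\qquad\|R\|_{L^2}\le C\tau\sqrt{\tau d}=Cd^{1/8}.$$
Both $\zeta\cdot B_{\ell_\tau}$ and $|B_{\ell_\tau}|^2-d\,\ell_\tau$ have $L^1$ norm at most $C\sqrt d$. Expanding the square therefore gives
$$\mathbb E\big||U_\tau^\ell|^2-|\zeta|^2-d\,\ell_\tau\big|\le Cd^{5/8}.\tag{24}$$

Let $\varrho=\mu(|x|)\le C\sqrt d$. By (15), $\mu(||x|^2-\varrho^2|)\le C\sqrt d$. For the clock $\ell_s=s$ we have $U^\ell_\tau\sim\mu$. Using (24) for this clock and for a general one, we eliminate $\zeta$:
$$\mathbb E\big||U_\tau^\ell|^2-\varrho^2+d(\tau-\ell_\tau)\big|\le Cd^{5/8}.$$

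Suppose $\ell_\tau\le\tau^{1+\eta}$. Then $d(\tau-\ell_\tau)\ge d\tau\eta/2\ge\frac12d^{13/20}$. By Markov's inequality, with probability at least $1-Cd^{-1/40}$ we have $\varrho^2-|U^\ell_\tau|^2\ge\frac14d^{13/20}$. On that event, for large $d_0$,
$$\varrho-|U^\ell_\tau|\ge cd^{3/20}\ge d^{1/10}.$$

Let $g(x)=\min\{1,d^{-1/10}||x|-\varrho|\}$. Conditioning on $S$ and using (23) gives $\mu(P_\tau g)\ge1/20$ for large $d_0$. On the other hand, (15) gives $\mu(g)\le Cd^{-1/10}\le1/40$.

The function $P_\tau g-g$ is bounded by $1$, and is $C$-Lipschitz by Gronwall's inequality. Its $\mu_\alpha$-mean is zero and its $\mu$-mean is at least $1/40$. Thus $d_{\rm BL}(\mu_\alpha,\mu)\ge c$.

### Case C: $d<d_0$

Here $\lambda\le C\eta$, and constants may depend on $d$. By (15), we can fix a constant $\rho\in(0,1/e]$ with $\rho^2\mu(|x|^2)\le1$. Fix a smooth probability density $\varphi$ supported in $\{\rho/2\le|\xi|\le\rho\}$, and set
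$$f(x)=\int\cos(\xi\cdot x)\,\varphi(\xi)\,d\xi.$$
This is a Schwartz function, and $\mathcal L_\alpha f=-\frac12\int|\xi|^\alpha\cos(\xi\cdot x)\varphi(\xi)\,d\xi$. So $g=\mathcal A_\alpha f$ satisfies $\|g\|_\infty+\operatorname{Lip}g\le C$, uniformly in $\alpha$.

On the support of $\varphi$ we have $\mu(\cos(\xi\cdot x))\ge1/2$ and $|\xi|^\alpha-|\xi|^2\ge2\eta|\xi|^2$. Since $\mu_\alpha(g)=0=\mu(\mathcal A_2f)$,
$$\mu_\alpha(g)-\mu(g)=\frac12\int(|\xi|^\alpha-|\xi|^2)\,\mu(\cos(\xi\cdot x))\,\varphi(\xi)\,d\xi\ge c\eta.$$
This completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 3

Put $t_\alpha=\int_0^te^{-\alpha s}ds$. After the same affine map, $Y^x_t$ has the law of $G$ and $X^x_t$ has the law of $\sqrt Z\,G$, where $Z=S_{t_\alpha}/t_2$ is independent of $G$.

For $0\le y\le\sqrt d$, the product formula for the Gamma function gives
$$\big|\mathbb E|G|^{2iy}\big|^2=\prod_{n\ge0}\Big(1+\frac{y^2}{(n+d/2)^2}\Big)^{-1}\ge e^{-6}.$$
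Testing against $z\mapsto|z|^{2iy}$ shows that the total variation distance is at least $e^{-3}|\mathbb EZ^{iy}-1|$.

By (7), $\mathbb EZ^{iy}$ has argument $-\Theta(y)$, where, with $\psi=\Gamma'/\Gamma$,
$$\Theta(y)=-y\log\kappa+\int_y^{y/\beta}\operatorname{Re}\psi(1-iv)\,dv,\qquad\kappa=\frac{t_\alpha}{t_2}\Big(\frac{t_\alpha}2\Big)^{\eta/\beta}.$$
We have $t_\alpha\le t$ and $t_\alpha/t_2\le e^{2\eta t}$. Binet's formula gives $|\psi(z)-\log z|\le1/\operatorname{Re}z$ for $\operatorname{Re}z>0$. So for $t\le1/4$,
$$\Theta(\sqrt d)\ge\frac\eta\beta\sqrt d\Big(\log\frac2t+\frac12\log d-\frac32\Big)\ge\frac\eta4\sqrt d\,\log\frac{2d}t.$$
Since $\Theta$ is continuous and $\Theta(0)=0$, some $y\in[0,\sqrt d]$ has $\Theta(y)=\min\{1,\Theta(\sqrt d)\}$. For this $y$,
$$|\mathbb EZ^{iy}-1|\ge\sin\Theta(y)\ge\tfrac12\Theta(y),$$
which proves the theorem. ∎
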